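\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\overline{\mathbb D}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rea}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Short Proofs of Sendov's Higher-Derivative Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be a polynomial of degree $n$ with all its zeros in the closed unit disk, and let $1\le s<n$. Ismoilov, Li, Rakhimov, and Tan recently showed that $p^{(s)}$ vanishes within distance $2s/(s+1)$ of every zero of $p$. For $s=1$ this is the classical Sendov theorem. We give a short proof for all $s\ge2$ that needs no machine computation. We also give a short proof of their sharp bound $2/\sqrt3$ for the second derivative of a quartic, including the equality cases.
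\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

By the Gauss--Lucas theorem, a disk containing the zeros of a polynomial also contains the zeros of its derivatives. Sendov's conjectures~\cite{Sendov} ask how near the latter must come to each individual zero of the polynomial. For a nonconstant $p\in\C[z]$, let $A(p)$ be its zero set and $H(p)$ the convex hull of $A(p)$. Let $\D$ be the closed unit disk, and for nonempty compact sets $E,F\subseteq\C$ put
\[
 \rho(E,F)\coloneqq\max_{x\in E}\min_{y\in F}|x-y|.
\]

The classical conjecture, from 1958, says that $\rho(A(p),A(p'))\le1$ whenever $\deg p\ge2$ and $A(p)\subseteq\D$. Brown and Xiang~\cite{BX} proved it up to degree eight, and Tao~\cite{Tao22} proved it in all sufficiently large degrees. Mazur~\cite{Mazur} settled it in 2026. His argument was reorganized by Tao~\cite{Tao26}, and a version free of numerical certificates can be found in~\cite{BM1}. Building on the Mazur--Tao method, Ismoilov, Li, Rakhimov, and Tan then proved Conjecture~3 of~\cite{Sendov}.

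\begin{mainthm}[\cite{ILRT}]\label{thm:main}
If $p\in\C[z]$ has degree $n\ge2$ and $A(p)\subseteq\D$, then
\[
 \rho\bigl(A(p),A(p^{(s)})\bigr)\le\frac{2s}{s+1}\qquad\text{for all integers }1\le s<n.
\]
\end{mainthm}

\begin{remark}
The constant is attained by $(z-1)(z+1)^s$. The case $s=1$ is the classical Sendov theorem, which we quote, as does~\cite{ILRT}. It plays no part in our proof for $s\ge2$.
\end{remark}

The purpose of this article is to simplify the proof of Theorem~\ref{thm:main}. We keep the first step of~\cite{ILRT}, which is a reduction to the following statement.

\begin{theorem}\label{thm:weighted}
Let $s\ge2$ and $r\ge1$ be integers, let $a\in\D$, and let $g$ be a polynomial of degree $r$ with $A(g)\subseteq\D$. Then $G(z)\coloneqq(z-a)g'(z)+sg(z)$ has a zero within distance $2s/(s+1)$ of $a$.
\end{theorem}

The proof in~\cite{ILRT} has four cases. It uses a moment inequality for a beta distribution and three separate decay estimates for an integral remainder. The last case covers $553$ pairs $(s,r)$ and rests on computer-generated tables of Bernstein coefficients. None of these ingredients is needed here.

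Our strategy, as in~\cite{Mazur,Tao26,ILRT}, is to examine a counterexample at $1/a$ and at $0$, in terms of the numbers $q_j=1/(a-\zeta_j)$, where the $\zeta_j$ are the zeros of $G$. At $1/a$ we replace the usual polar integral inequality by a lower bound for a single product (Lemma~\ref{lem:polar}). This excludes $r\le(s+1)^2$, which is the first case of~\cite{ILRT}. It also shows that the $q_j$ are nearly equal when $r$ is slightly larger. At $0$ we evaluate the weighted origin integral of~\cite{ILRT} exactly, as the symmetric multiaffine form of a partial sum of $(1-x)^{-s}$ (Lemma~\ref{lem:origin}). The coincidence theorem then reduces the problem to one variable and leaves only six pairs $(s,r)$, which are ruled out by the near equality of the $q_j$. For $s=1$, Borrego-Morell has used both the coincidence theorem and the exact evaluation, together with Maclaurin's inequality, in an asymptotic argument for a conjecture of Miller~\cite[Lemma~3 and Proposition~5]{BM2}.

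As observed in~\cite{ILRT}, Conjecture~9 of~\cite{Sendov} follows from Theorem~\ref{thm:main}, because enlarging $F$ cannot increase $\rho(E,F)$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, $\rho\bigl(A(p),H(p^{(s)})\bigr)\le 2s/(s+1)$.
\end{corollary}

The second result of~\cite{ILRT}, Conjecture~8 of~\cite{Sendov}, also has a short proof, independent of the first.

\begin{mainthm}[\cite{ILRT}]\label{thm:quartic}
If $f$ is a quartic with $A(f)\subseteq\D$, then $\rho(A(f),A(f''))\le2/\sqrt3$, with equality exactly for
\begin{equation}\label{eq:extremal}
 f(z)=c\bigl(z-e^{i\theta}\bigr)^2\Bigl(z^2+\frac23e^{i\theta}z+e^{2i\theta}\Bigr),\qquad c\ne0,\quad\theta\in\R.
\end{equation}
\end{mainthm}

We deduce it from a rigidity statement for cubics.

\begin{theorem}\label{thm:cubic}
Let $Q$ be a cubic with $A(Q)\subseteq\D$ and critical points $\eta_1,\eta_2$, and let $a\in\D$. If
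\begin{equation}\label{eq:three}
 |a-\eta_1|^2\ge\frac83,\qquad |a-\eta_2|^2\ge\frac83,\qquad |\eta_1-\eta_2|^2\ge\frac{32}{27},
\end{equation}
then $(z-a)Q(z)$ has the form~\eqref{eq:extremal}.
\end{theorem}

Our proof starts with the computation behind~\cite[Lemma~4.2]{ILRT}. That paper goes on to average three inequalities with variable weights, which requires computer-checked polynomial identities in two variables. The bounds~\eqref{eq:three} let us use the fixed weights $6:1:9$, which occur there in the equality case.

Section~\ref{sec:reductions} contains the two reductions. Theorem~\ref{thm:weighted} is proved in Section~\ref{sec:weighted}, and Theorem~\ref{thm:cubic} in Section~\ref{sec:cubic}. No result of~\cite{ILRT} is assumed.

\section{Reduction to two theorems}\label{sec:reductions}

We use two classical facts besides the Gauss--Lucas theorem. The first is the \emph{coincidence theorem} of Grace, Walsh, and Szeg\H{o}~\cite[Section~3.4]{RS}. Let $\Phi$ be a symmetric polynomial in $r$ variables that is multiaffine, that is, of degree at most one in each variable. If $x_1,\dots,x_r$ lie in a closed disk, then $\Phi(x_1,\dots,x_r)=\Phi(x,\dots,x)$ for some $x$ in that disk.

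For the second, let $E_m$ be the $m$-th elementary symmetric polynomial in $r$ variables divided by $\binom rm$. \emph{Maclaurin's inequality}~\cite[Theorem~52]{HLP}, followed by Cauchy--Schwarz, gives
\begin{equation}\label{eq:maclaurin}
 |E_m(d_1,\dots,d_r)|\le\Bigl(\frac1r\sum_{j=1}^r|d_j|\Bigr)^{m}\le\Bigl(\frac1r\sum_{j=1}^r|d_j|^2\Bigr)^{m/2}\qquad(d_j\in\C,\ 1\le m\le r).
\end{equation}

\subsection{Reduction of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:weighted}]
For $s=1$, see~\cite{Mazur,Tao26,BM1}. Let $s\ge2$ and $p(z)=(z-a)Q(z)$. The polynomial $g=Q^{(s-1)}$ has degree $n-s\ge1$, and its zeros lie in $\D$ by Gauss--Lucas. Leibniz's rule gives $p^{(s)}=(z-a)g'+sg$, so Theorem~\ref{thm:weighted} applies.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:quartic}}

\begin{proof}[Proof of Theorem~\ref{thm:quartic} from Theorem~\ref{thm:cubic}]
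The polynomial~\eqref{eq:extremal} has $f''=12c(z-e^{i\theta}/3)^2$, and its zeros are at distances $2/3$ and $2/\sqrt3$ from $e^{i\theta}/3$. It therefore suffices to show that $\rho(A(f),A(f''))\ge2/\sqrt3$ implies~\eqref{eq:extremal}.

Choose $a\in A(f)$ so that the zeros $a-v_1$, $a-v_2$ of $f''$ satisfy $|v_2|\ge|v_1|\ge2/\sqrt3$. Write $f=(z-a)Q$, and let $\eta_j=a-u_j$ be the critical points of $Q$. Comparing coefficients in $f''=(z-a)Q''+2Q'$ gives
\[
 u_1+u_2=\tfrac43(v_1+v_2),\qquad u_1u_2=2v_1v_2.
\]
Thus $w_1w_2-\frac43(w_1+w_2)+2$ vanishes at $(w_1,w_2)=(u_j/v_1,u_j/v_2)$. Both roots of $w^2-\frac83w+2$ have modulus $\sqrt2$, so the coincidence theorem yields $|u_j|^2\ge2|v_1|^2\ge8/3$.

Next put $\ell=|v_2/v_1|$. Since $2\ell|v_1|^2=|u_1u_2|\le4$, we have $1\le\ell\le3/2$, and hence $(2\ell-1)(2-\ell)\ge1$. Using the factorization that appears in~\cite[Lemma~4.1]{ILRT}, we find
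\[
 |u_1-u_2|^2=\Bigl|\frac{16}9(v_1+v_2)^2-8v_1v_2\Bigr|
 =\frac89|2v_2-v_1|\,|2v_1-v_2|\ge\frac89(2\ell-1)(2-\ell)|v_1|^2\ge\frac{32}{27}.
\]
This proves~\eqref{eq:three}, and Theorem~\ref{thm:cubic} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:weighted}

Throughout this section we suppose that $g$ and $a$ form a counterexample, with $g$ monic. Write
\[
 g(z)=\prod_{j=1}^r(z-\eta_j),\qquad G(z)=(r+s)\prod_{j=1}^r(z-\zeta_j),\qquad k\coloneqq\frac{s+1}{2s}\le\frac34,
\]
so that $|a-\zeta_j|>1/k$ for every $j$. Since
\begin{equation}\label{eq:primitive}
 \bigl((z-a)^sg(z)\bigr)'=(z-a)^{s-1}G(z),
\end{equation}
the $\zeta_j$ lie in $\D$, and in particular $a\ne0$. Multiplying $a$ and the $\eta_j$ by a common factor multiplies the $\zeta_j$ by the same factor. Choosing a suitable factor of modulus slightly less than $1$, we may assume that $0<a<1$. Put
\[
 \delta\coloneqq1-a^2,\qquad q_j\coloneqq\frac1{a-\zeta_j},\qquad x_j\coloneqq1-aq_j=-\zeta_jq_j.
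\]
Then
\begin{equation}\label{eq:basic}
 |q_j|<k,\qquad |x_j|<k,\qquad G(a+v)=G(a)\prod_{j=1}^r(1+vq_j).
\end{equation}

\subsection{Polar and origin estimates}

The first lemma uses a standard device from proofs of Bernstein-type inequalities, namely the comparison of a polynomial with its reciprocal.

\begin{lemma}\label{lem:polar}
With $u\coloneqq\delta(2-a)/(2s)$, we have $\prod_{j=1}^r|a+\delta q_j|\ge1+ru$.
\end{lemma}

\begin{proof}
Consider the linear functional $Lf\coloneqq(s+r\delta)f(a)-a\delta f'(a)$. A polynomial $f$ of degree at most $r$ with no zeros in $|z|<1$ can be written as $f(0)\prod_{j=1}^r(1-w_jz)$ with $|w_j|\le1$. For such $f$,
\begin{equation}\label{eq:L}
 Lf=f(a)\Bigl(s+\sum_{j=1}^r\frac{\delta}{1-aw_j}\Bigr)\ne0,
\end{equation}
because every term in the parentheses has positive real part.

Let $g^*(z)\coloneqq\prod_j(1-\overline{\eta_j}z)$. In $|z|<1$ we have $g^*\ne0$ and $|g|\le|g^*|$. Hence $L(g^*-\lambda g)\ne0$ whenever $|\lambda|<1$, and so $|Lg^*|\ge|Lg|$. By~\eqref{eq:L} and~\eqref{eq:basic},
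\[
 \overline{Lg^*}=a^rg(1/a)\Bigl(s+\sum_{j=1}^r\frac{1/a-a}{1/a-\eta_j}\Bigr)=a^rG(1/a)=G(a)\prod_{j=1}^r(a+\delta q_j).
\]
On the other hand, $G(a)=sg(a)$ and $G'(a)=(s+1)g'(a)$, so
\[
 \Bigl|\frac{Lg}{G(a)}\Bigr|=\Bigl|1+\frac{r\delta}s-\frac{a\delta}{s+1}\sum_{j=1}^rq_j\Bigr|
 \ge1+\frac{r\delta}s-\frac{ar\delta}{2s}=1+ru.\qedhere
\]
\end{proof}

Let $c_m\coloneqq\binom{m+s-1}{m}$ be the Taylor coefficients of $(1-x)^{-s}$, and set
\[
 S(x)\coloneqq\sum_{m=0}^rc_mx^m,\qquad \Phi\coloneqq\sum_{m=0}^rc_mE_m.
\]
The polynomial $\Phi$ is symmetric and multiaffine, and $\Phi(x,\dots,x)=S(x)$. The recurrence $(m+1)c_{m+1}=(m+s)c_m$ gives
\begin{equation}\label{eq:ode}
 (1-x)S'(x)=sS(x)-(r+s)c_rx^r
\end{equation}
and
\begin{equation}\label{eq:ratio}
 \frac{c_{m+1}k^{m+1}}{c_mk^m}=\frac{k(m+s)}{m+1}\le\frac{1+k}2<1\qquad\text{for }m\ge2s+1.
\end{equation}

\begin{lemma}\label{lem:origin}
We have $|\Phi(x_1,\dots,x_r)|\le c_rk^r$.
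\end{lemma}

\begin{proof}
Integrate~\eqref{eq:primitive} along $z=a-at$, $0\le t\le1$. By~\eqref{eq:basic},
\[
 \frac{g(0)}{G(a)}=\int_0^1t^{s-1}\prod_{j=1}^r(1-t+tx_j)\,dt
 =\sum_{m=0}^rE_m(x_1,\dots,x_r)\binom rm\int_0^1t^{m+s-1}(1-t)^{r-m}\,dt.
\]
The coefficient of $E_m$ is $\frac{r!\,(m+s-1)!}{m!\,(r+s)!}=\frac{c_m}{(r+s)c_r}$. As $G(a)\prod_jq_j=r+s$, it follows that $\Phi(x_1,\dots,x_r)=c_r\,g(0)\prod_jq_j$. Finally, $|g(0)|\le1$ and $|q_j|<k$.
\end{proof}

\subsection{Three cases}

Let $\mathcal E\coloneqq\{(2,r):10\le r\le14\}\cup\{(3,17)\}$. We exclude the following ranges in turn.
\begin{center}
\begin{tabular}{ccc}
\toprule
case&range&excluded by\\
\midrule
I&$r\le(s+1)^2$&Proposition~\ref{prop:small}\\
II&$r>(s+1)^2$, $(s,r)\notin\mathcal E$&Proposition~\ref{prop:large}\\
III&$(s,r)\in\mathcal E$&Proposition~\ref{prop:six}\\
\bottomrule
\end{tabular}
\end{center}

\subsubsection{Case I}
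Put
\[
 \nu\coloneqq r-(s+1)^2,\qquad d_j\coloneqq1-\frac{q_j}k,\qquad \sigma\coloneqq\Bigl(\frac1r\sum_{j=1}^r|d_j|^2\Bigr)^{1/2}.
\]
Since $|1-d_j|<1$, we have $2\Rea d_j\ge|d_j|^2$. The bound on $\sigma$ below will be needed in Case~III.

\begin{proposition}\label{prop:small}
Every counterexample satisfies $\nu>0$ and $\displaystyle\sigma^2\le\frac{13\nu}{18(\nu+24)}$.
\end{proposition}

\begin{proof}
Let $1+y$ be the geometric mean of the numbers $|a+\delta q_j|$, and let $1+h\coloneqq a+\delta k$. Lemma~\ref{lem:polar} says that $(1+y)^r\ge1+ru$. Together with $|q_j|<k$, this gives $0<y<h$. In terms of $\varepsilon\coloneqq1-a$,
\[
 2sh=\varepsilon\bigl(2-(s+1)\varepsilon\bigr),\qquad 2su=\varepsilon(2-\varepsilon)(1+\varepsilon).
\]
Hence $h\le\frac1{2s(s+1)}\le\frac1{12}$. Moreover, $0<(2-(s+1)\varepsilon)(1+\varepsilon)\le2$, so
\[
 \frac2h-\frac2u=\frac{s+2-\varepsilon}{2-\varepsilon}\cdot\frac{4s}{(2-(s+1)\varepsilon)(1+\varepsilon)}\ge s(s+2).
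\]
The function $t\coth t$ increases for $t>0$, so $\coth t\le r\coth rt$. Taking $e^{2t}=1+y$, we obtain
\[
 1+\frac2y\le r+\frac{2r}{(1+y)^r-1}\le r+\frac2u\le r+\frac2h-s(s+2).
\]
In other words, $2/y\le2/h+\nu$. Since $y<h$, this shows that $\nu>0$. It also shows that $h-y\le\nu h^2/(2+\nu h)$.

To bound $\sigma$, note that $2\Rea d_j\ge|d_j|^2$ implies
\[
 |a+\delta q_j|^2=|1+h-\delta kd_j|^2\le(1+h)^2-a\delta k|d_j|^2.
\]
Here $a\delta k\ge3h$, because $a\delta k-3h=\varepsilon\bigl(3-k(4-\varepsilon^2)\bigr)$ and $k\le3/4$. The arithmetic--geometric mean inequality now gives $(1+y)^2\le(1+h)^2-3h\sigma^2$. Therefore
\[
 \sigma^2\le\frac{2(1+h)(h-y)}{3h}\le\frac{2(1+h)}3\cdot\frac{\nu h}{2+\nu h},
\]
and $h\le1/12$ finishes the proof.
\end{proof}

\subsubsection{Case II}
Here the coincidence theorem turns Lemma~\ref{lem:origin} into a statement about $S$.

\begin{proposition}\label{prop:large}
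There is no counterexample with $r>(s+1)^2$ and $(s,r)\notin\mathcal E$.
\end{proposition}

\begin{proof}
Since $|x_j|<k$, the coincidence theorem and Lemma~\ref{lem:origin} provide a point $x$ with $|x|\le k$ and $|S(x)|\le c_rk^r$. Multiplying~\eqref{eq:ode} by $(1-x)^{s-1}$ and integrating, we get
\[
 1=(1-x)^sS(x)+(r+s)c_r\int_0^xw^r(1-w)^{s-1}\,dw.
\]
Take absolute values and apply~\eqref{eq:ratio} with $m=r$. This gives
\[
 1\le c_rk^r(1+k)^{s-1}\Bigl(1+k+\frac{k(r+s)}{r+1}\Bigr)\le\frac32(1+k)^sc_rk^r\eqqcolon U(s,r).
\]
By~\eqref{eq:ratio}, $U(s,r)$ decreases in $r$ for $r\ge2s+1$. For $s=2,3,4$, the hypothesis gives $r\ge15,18,26$, respectively, and
\begin{align*}
 U(2,15)&=\tfrac32\bigl(\tfrac74\bigr)^2\cdot16\bigl(\tfrac34\bigr)^{15}<0.99,\\
 U(3,18)&=\tfrac32\bigl(\tfrac53\bigr)^3\cdot190\bigl(\tfrac23\bigr)^{18}<0.9,\\
 U(4,26)&=\tfrac32\bigl(\tfrac{13}8\bigr)^4\cdot3654\bigl(\tfrac58\bigr)^{26}<0.2.
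\end{align*}
For $s\ge5$ we have $r\ge7s$, $k\le3/5$, and $c_{7s}=\frac18\binom{8s}s\le\frac18(8e)^s$. Since $64e/5<35<(5/3)^7$,
\[
 U(s,7s)\le\frac3{16}\Bigl(\frac{64e}5\Bigl(\frac35\Bigr)^7\Bigr)^s<1.
\]
Thus $U(s,r)<1$ for every $s\ge2$, a contradiction.
\end{proof}

\subsubsection{Case III}
For the six remaining pairs $\sigma$ is small, so we expand $\Phi$ about the point at which all $d_j$ vanish.

\begin{proposition}\label{prop:six}
There is no counterexample with $(s,r)\in\mathcal E$.
\end{proposition}

\begin{proof}
Let $x_0\coloneqq1-ak\in(1/4,1)$, so that $x_j=x_0+(1-x_0)d_j$. As a polynomial in the $d_j$, $\Phi$ is still symmetric and multiaffine. Reading off its coefficients on the diagonal, we find
\[
 \Phi(x_1,\dots,x_r)=\sum_{m=0}^rb_mE_m(d_1,\dots,d_r),\qquad b_m\coloneqq\frac{(1-x_0)^mS^{(m)}(x_0)}{m!}\ge0.
\]
Differentiating~\eqref{eq:ode} $m$ times at $x_0$ gives $(m+1)b_{m+1}\le(m+s)b_m$, and hence $b_m\le c_mb_0$. Also $b_0=S(x_0)\ge1+\frac24+\frac3{16}+\frac4{64}=\frac74$. The term with $m=1$ has nonnegative real part, so Lemma~\ref{lem:origin} and~\eqref{eq:maclaurin} yield
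\begin{equation}\label{eq:final}
 c_rk^r\ge\Rea\Phi(x_1,\dots,x_r)\ge b_0V_s(\sigma),
\end{equation}
where
\[
 V_s(\sigma)\coloneqq1-\sum_{m=2}^\infty c_m\sigma^m=2+s\sigma-(1-\sigma)^{-s}
\]
decreases both in $s$ and in $\sigma\in[0,1)$.

If $(s,r)$ is $(2,10)$ or $(3,17)$, then $\nu=1$, and $\sigma<1/5$ by Proposition~\ref{prop:small}. As $V_3(1/5)>0.6$, inequality~\eqref{eq:final} gives $c_rk^r>1$. But $11(3/4)^{10}<1$ and $171(2/3)^{17}<1$.

If $s=2$ and $11\le r\le14$, then $\nu\le5$, so $\sigma^2\le65/522$ and $\sigma<0.354$. As $V_2(0.354)>0.3$, inequality~\eqref{eq:final} gives $c_rk^r>0.525$. But $c_rk^r\le12(3/4)^{11}<0.51$ by~\eqref{eq:ratio}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}
\begin{proof}
Every pair $(s,r)$ with $s\ge2$ and $r\ge1$ belongs to one of the three cases. By Propositions~\ref{prop:small}--\ref{prop:six}, no counterexample exists.
\end{proof}

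\section{Proof of Theorem~\ref{thm:cubic}}\label{sec:cubic}

Assume~\eqref{eq:three}, and label the critical points so that $|\eta_2|\le|\eta_1|\le1$.

\subsection{The inner critical point}

\begin{lemma}\label{lem:inner}
We have $|\eta_2|^2\le11/27$.
\end{lemma}

\begin{proof}
Write $\eta_1=\mu+d$ and $\eta_2=\mu-d$, and put
\[
 M\coloneqq|\mu|^2,\qquad D\coloneqq|d|^2\ge\tfrac8{27},\qquad \kappa\coloneqq2\Rea(\overline\mu d)\ge0,\qquad K\coloneqq M+3D-1.
\]
First, $2K\ge M$. Otherwise $M+6D<2$, so $D<1/3$ and $M<2/9<1/4$. Averaging the first two inequalities in~\eqref{eq:three} would then give $\frac83\le|a-\mu|^2+D<\frac94+\frac13$, which is false.

Now $Q(\mu+w)$ is a multiple of $w^3-3d^2w+C$ for some $C$. By Cardano's formula, the zeros of $Q$ are $z_j=\mu+\alpha\omega^j+\beta\omega^{-j}$ for $j=0,1,2$, where $\omega=e^{2\pi i/3}$ and $\alpha\beta=d^2$. With $t\coloneqq(|\alpha|-|\beta|)^2$, expansion gives
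\[
 |z_j|^2=M+2D+t+2\Rea(\Gamma\omega^j),\qquad \Gamma\coloneqq\overline\alpha\beta+\overline\mu\alpha+\mu\overline\beta.
\]
Here $|\overline\alpha\beta|=D$ and $|\overline\mu\alpha+\mu\overline\beta|^2=M(t+2D)+2\Rea(\overline\mu^2d^2)=Mt+\kappa^2$. For some $j$ we have $2\Rea(\Gamma\omega^j)\ge|\Gamma|\ge D-\sqrt{Mt+\kappa^2}$, so $|z_j|\le1$ implies $\sqrt{Mt+\kappa^2}\ge K+t$. Since $2K\ge M\ge0$,
\[
 \kappa^2\ge(K+t)^2-Mt\ge K^2.
\]
Consequently $|\eta_2|^2=M+D-\kappa\le M+D-K=1-2D\le11/27$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cubic}}
\begin{proof}
Lagrange's identity with weights $6,1,9$ reads
\[
 16\bigl(6|a|^2+|\eta_1|^2+9|\eta_2|^2\bigr)
 =|6a+\eta_1+9\eta_2|^2+6|a-\eta_1|^2+54|a-\eta_2|^2+9|\eta_1-\eta_2|^2.
\]
By Lemma~\ref{lem:inner}, the left side is at most $16(7+\frac{11}3)=\frac{512}3$. By~\eqref{eq:three}, the right side is at least $160+\frac{32}3=\frac{512}3$. Hence
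\[
 |a|=|\eta_1|=1,\qquad |a-\eta_1|^2=\tfrac83,\qquad 6a+\eta_1+9\eta_2=0.
\]
Rotate so that $\eta_1=1$; then $\Rea a=-1/3$. The point $1$ lies in $H(Q)$ and is an extreme point of $\D$, so it is a zero of $Q$. Being also a critical point, it is a multiple zero. The zeros of $Q$ sum to $\frac32(\eta_1+\eta_2)$, so the remaining one is $(3\eta_2-1)/2=-a-\frac23=\overline a$. Thus $(z-a)Q(z)$ is a multiple of $(z-1)^2(z^2+\frac23z+1)$, as required.
\end{proof}

\end{document}
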